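# A short proof of the Lee–Zhang theorem on cusped Borel Anosov representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Zhang proved that a Borel transverse representation of a Fuchsian group with full limit set is Hitchin if its image contains a unipotent element with a single Jordan block. We give a short, self-contained proof. It uses the binomial theorem, a multiplicative triangle inequality for minors, and one connectedness argument. No result on total positivity, Fock–Goncharov coordinates or Anosov representations is assumed. We also recover their theorem on amalgamation.

## 1. Introduction

### Definitions

Fix $d\ge2$, and let $\mathcal F$ be the manifold of complete flags in $\mathbb R^d$. Flags $F,G$ are *transverse* if $F^k+G^{d-k}=\mathbb R^d$ for all $k$. In a suitable basis, any transverse pair is the standard pair
$$F_+^k=\langle e_1,\dots,e_k\rangle,\qquad F_-^k=\langle e_{d-k+1},\dots,e_d\rangle .$$

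Let $U$ be the group of upper triangular matrices with diagonal entries $1$. Let $U_{>0}\subset U$ be the open set on which every minor that does not vanish identically on $U$ is positive. For $n\geq 3$, a tuple of flags $(F_1,\dots,F_n)$ is *positive* if, in some basis,
$$F_1=F_+,\qquad F_n=F_-,\qquad F_j=u_{n-1}\cdots u_jF_-\quad(1<j<n)$$
with $u_2,\dots,u_{n-1}\in U_{>0}$. This condition is $\mathrm{GL}_d(\mathbb R)$-invariant by definition.

A map from a subset of the oriented circle $S^1$ to $\mathcal F$ is *transverse* if it sends distinct points to transverse flags. It is *positive* if it sends every cyclically ordered tuple of at least three distinct points to a positive tuple.

Let $\Gamma\subset\mathrm{PGL}_2(\mathbb R)$ be discrete and non-elementary, with limit set $\Lambda(\Gamma)\subset\partial\mathbb H^2=S^1$. A representation $\rho:\Gamma\to\mathrm{PGL}_d(\mathbb R)$ is:

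- *Hitchin* if there is a continuous, equivariant, positive map $\Lambda(\Gamma)\to\mathcal F$;
- *Borel transverse* if there is a continuous, equivariant, transverse map $\xi:\Lambda(\Gamma)\to\mathcal F$ that is *strongly dynamics preserving*. This means that if $\gamma_m o\to q$ and $\gamma_m^{-1}o\to p$, where $o\in\mathbb H^2$ and $p,q\in\Lambda(\Gamma)$, then $\rho(\gamma_m)F\to\xi(q)$ for every $F$ transverse to $\xi(p)$.

These are the definitions of [LZ]. For geometrically finite $\Gamma$, Borel transverse is equivalent to cusped Borel Anosov [CZZ]. A unipotent element is *regular* if it has a single Jordan block.

### The theorem and previous work

**Theorem A** (Lee–Zhang [LZ, Theorem 1.4]). *Let $\Gamma\subset\mathrm{PGL}_2(\mathbb R)$ be discrete with $\Lambda(\Gamma)=\partial\mathbb H^2$. If $\rho:\Gamma\to\mathrm{PGL}_d(\mathbb R)$ is Borel transverse and its image contains a regular unipotent element, then $\rho$ is Hitchin.*

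We prove the following form, which does not mention $\Gamma$.

**Theorem B.** *Let $\xi:S^1\to\mathcal F$ be continuous and transverse. If a regular unipotent element preserves the set $\xi(S^1)$, then $\xi$ is positive.*

Theorem A follows at once, since $\rho(\Gamma)$ preserves the image of the equivariant map $\xi$.

To our knowledge, the only previous proof of Theorem A is the one in [LZ]. It obtains one positive triple from a high power of the unipotent element, and then spreads positivity along the circle. We keep this plan. The spreading principle is a special case of results of Guichard, Labourie and Wienhard [GLW]. It rests on the fact that transversality fails on the boundary of $U_{>0}$, which goes back to Lusztig [Lu] and to B. and M. Shapiro [SS], and is reproved in [LZ, Appendix A].

### What is new

The contribution is the proof. Each stage is replaced by a shorter direct argument, and the quoted structure theory is no longer needed.

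| Stage | In [LZ] | Here |
|---|---|---|
| One positive triple | Conjugation to the Pascal matrix, whose total positivity is derived from the irreducible representation of $\mathrm{PGL}_2$ and [FG, Proposition 5.7] | The binomial theorem (Lemma 1) |
| Boundary of $U_{>0}$ | An induction reducing to consecutive minors, and a second argument moving a zero minor to the corner | One inequality (Lemma 2) |
| From one triple to all tuples | Three continuity arguments, dihedral invariance, and a reduction to quadruples; the last two come from the parametrization theorem [FG, Theorem 9.1(a)] | One continuity argument and a telescoping product (Proposition 3) |

The inequality in Lemma 2 belongs to the family of inequalities between products of two minors classified by Skandera [Sk]. The method of multiplying elementary ratios to prove such inequalities appears in [FGJ] and [BF]. We claim only its use here.

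Sections 2 and 3 contain the whole proof. Section 4 deduces the second theorem of [LZ].

## 2. Two lemmas on minors

Let $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$ be subsets of $\{1,\dots,d\}$. Write $g_{IJ}$ for the minor of $g$ with rows $I$ and columns $J$, so that $(g_{IJ})$ is the matrix of $\wedge^kg$.

Write $I\le J$ if $i_p\le j_p$ for all $p$. A *step* $I\to I'$ replaces an element $i\in I$ by $i+1\notin I$. If $I\le J$, then a sequence of steps leads from $I$ to $J$: repeatedly increase by one the last $i_p$ that is smaller than $j_p$.

For $g\in U$ we have
$$g_{IJ}=0\ \text{ unless } I\le J,\qquad g_{II}=1,\qquad g_{II'}=g_{i,i+1}\ \text{ for a step as above.}\tag{1}$$
Indeed, if $i_p>j_p$, the first $p$ columns of the submatrix are supported in its first $p-1$ rows. In the other two cases the submatrix is triangular.

The next proof shows in particular that no minor with $I\le J$ vanishes identically on $U$. Thus $U_{>0}$ is defined by the inequalities $g_{IJ}>0$ for $I\le J$.

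**Lemma 1.** *If $u\in U$ and $u_{i,i+1}>0$ for all $i$, then $u^m\in U_{>0}$ for all large $m$.*

*Proof.* Fix $I\le J$ of size $k$, put $r=\sum_p(j_p-i_p)$, and write $\wedge^ku=1+N$. Then
$$(u^m)_{IJ}=\sum_{s\ge0}\binom ms (N^s)_{IJ}.$$
By (1), $(N^s)_{IJ}$ is the sum of the products $u_{I_0I_1}\cdots u_{I_{s-1}I_s}$ over all chains $I=I_0<\dots<I_s=J$. There is no such chain if $s>r$. The chains with $s=r$ are exactly the sequences of steps from $I$ to $J$. There is at least one of these, and each contributes a positive product by (1). So $(u^m)_{IJ}$ is a polynomial in $m$ with positive leading coefficient. ∎

**Lemma 2** (triangle inequality). *If $g\in U_{>0}$ and $I\le J\le K$, then*
$$g_{IK}\le g_{IJ}\,g_{JK}.$$

*Proof.* For steps $P\to P'$ and $Q\to Q'$, the classical Desnanot–Jacobi identity reads
$$g_{PQ}\,g_{P'Q'}-g_{PQ'}\,g_{P'Q}=g_{P\cap P',\,Q\cap Q'}\;g_{P\cup P',\,Q\cup Q'},$$
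where the empty minor is $1$. (For a generic matrix, both sides equal $(\det M)^2\det C$. Here $M$ is the block with rows $P\cap P'$ and columns $Q\cap Q'$, and $C$ is its $2\times2$ Schur complement in the block with rows $P\cup P'$ and columns $Q\cup Q'$.)

The right side is nonnegative. Hence, whenever $P'\le Q$,
$$0<\frac{g_{PQ'}}{g_{PQ}}\le\frac{g_{P'Q'}}{g_{P'Q}}.$$
Take $P'\le J$, and multiply these inequalities along a sequence of steps $Q\to Q'$ from $J$ to $K$. This gives
$$\frac{g_{PK}}{g_{PJ}}\le \frac{g_{P'K}}{g_{P'J}}.$$
Now follow a sequence of steps $P\to P'$ from $I$ to $J$. We get $g_{IK}/g_{IJ}\le g_{JK}/g_{JJ}=g_{JK}$. ∎

The least and greatest $k$-element subsets are $A=\{1,\dots,k\}$ and $B=\{d-k+1,\dots,d\}$. Write $c_k(g)=g_{AB}$ for the upper right corner minor. Applying Lemma 2 twice and passing to the limit gives
$$0\le c_k(g)\le g_{AI}\,g_{IJ}\,g_{JB}\qquad\text{for all } g\in\overline{U_{>0}}\text{ and } I\le J .$$
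So $c_k(g)\neq0$ forces the nonnegative minor $g_{IJ}$ to be positive. Therefore
$$g\in\overline{U_{>0}}\ \text{ and }\ c_k(g)\ne0\text{ for all }k\quad\Longrightarrow\quad g\in U_{>0}.\tag{2}$$

## 3. Proof of the main theorem

We use two elementary facts about flags.

**(a)** The map $v\mapsto vF_-$ is a homeomorphism from $U$ onto the set of flags transverse to $F_+$. Indeed, for such a flag $G$, the $j$-th column of $v$ is the vector in the line $F_+^j\cap G^{d-j+1}$ whose $j$-th coordinate is $1$.

**(b)** The flags $gF_-$ and $F_-$ are transverse exactly when $c_k(g)\neq0$ for all $k$. Indeed, $c_k(g)$ is the determinant of the last $k$ columns of $g$ taken modulo $F_-^{d-k}$.

**Proposition 3.** *Let $\xi:S^1\to\mathcal F$ be continuous and transverse. If $\xi$ sends one cyclically ordered triple to a positive triple, then $\xi$ is positive.*

*Proof.* Regard $\xi$ as a $1$-periodic map on $\mathbb R$. The cyclically ordered triples are represented by the convex set
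$$D=\{(x,s,t): x<s<t<x+1\}.$$
After a change of basis, the given triple $(x_0,s_0,t_0)\in D$ is sent to $(F_+,wF_-,F_-)$ with $w\in U_{>0}$.

The map $\mathrm O(d)\to\mathcal F$, $h\mapsto hF_+$, is a finite covering. Lift $\xi$ to a continuous path $h:\mathbb R\to\mathrm O(d)$ with $h(x_0)=1$. By transversality and (a), for $x<t<x+1$ there is a unique $v_x(t)\in U$, continuous in $(x,t)$, such that
$$\xi(x)=h(x)F_+,\qquad \xi(t)=h(x)\,v_x(t)F_- .$$
Define a continuous map $g:D\to U$ by
$$g(x,s,t)=v_x(t)^{-1}v_x(s).$$

The matrix $h(x)v_x(t)$ carries the pair $(g(x,s,t)F_-,F_-)$ to the transverse pair $(\xi(s),\xi(t))$. By (b), no corner minor of $g$ vanishes anywhere on $D$. By (2), the open set $\{z\in D:g(z)\in U_{>0}\}$ is therefore also closed in $D$. It is nonempty, because $g(x_0,s_0,t_0)=w$. Since $D$ is connected, $g(D)\subset U_{>0}$.

Now let $x=x_1<\dots<x_n<x+1$, and put $u_j=g(x,x_j,x_{j+1})\in U_{>0}$ for $1<j<n$. The product telescopes:
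$$u_{n-1}\cdots u_j=v_x(x_n)^{-1}v_x(x_j).$$
In the basis formed by the columns of $h(x)v_x(x_n)$, we thus have
$$\xi(x_1)=F_+,\qquad \xi(x_n)=F_-,\qquad \xi(x_j)=u_{n-1}\cdots u_jF_- .$$
This is the definition of a positive tuple. ∎

**Proof of Theorem B.** Let $u$ be a regular unipotent matrix preserving $\xi(S^1)$. For any flag $E\in\xi(S^1)$, the Plücker coordinates of $u^mE$ are polynomials in $m$. Hence $u^mE$ converges as $m\to\infty$. The limit is fixed by $u$ and lies in the compact set $\xi(S^1)$. Call it $F=\xi(x)$.

Choose $y\ne x$, put $G=\xi(y)$, and take a basis in which $(F,G)=(F_+,F_-)$. Then $u\in U$. Since $u$ is regular, $(u-1)^{d-1}\ne0$. The only entry of this matrix that can be nonzero is $u_{12}u_{23}\cdots u_{d-1,d}$, so every $u_{i,i+1}$ is nonzero. Changing the signs of the basis vectors in turn, we make all these entries positive.

By Lemma 1, the triple $(F,u^mG,G)$ is positive for large $m$. The same argument applies to the regular unipotent $u^{-1}$. So, for large $m$, both
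$$(F,u^mG,G)\qquad\text{and}\qquad (F,G,u^mG)=u^m\cdot(F,u^{-m}G,G)$$
are positive.

Write $u^mG=\xi(z)$. By (a), this flag differs from $F$ and from $G$, so $x,y,z$ are distinct. One of $(x,z,y)$ and $(x,y,z)$ is cyclically ordered, and Proposition 3 shows that $\xi$ is positive. ∎

This proves Theorem A.

## 4. The amalgamation theorem

The second theorem of [LZ] also follows from Proposition 3. The proof in [LZ] identifies the positive map of a Hitchin representation with its limit map by appealing to the proof of [CZZ, Theorem 1.4]. We check directly the part that is needed.

**Theorem C** (Lee–Zhang [LZ, Theorem 1.6]). *Let $\Gamma\subset\mathrm{PGL}_2(\mathbb R)$ be discrete with $\Lambda(\Gamma)=\partial\mathbb H^2$, and let $\rho:\Gamma\to\mathrm{PGL}_d(\mathbb R)$ be Borel transverse. If the restriction of $\rho$ to some non-elementary subgroup $\Gamma'$ is Hitchin, then $\rho$ is Hitchin.*

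*Proof.* Let $\xi$ be the map in the definition of Borel transverse, and let $\eta:\Lambda(\Gamma')\to\mathcal F$ be continuous, equivariant and positive. Choose a hyperbolic element $\gamma\in\Gamma'$ with repelling point $p$ and attracting point $q$, and choose $z\in\Lambda(\Gamma')\setminus\{p,q\}$. Inverting $\gamma$ if necessary, we may assume that $(p,z,q)$ is cyclically ordered. Then, in some basis,
$$(\eta(p),\eta(z),\eta(q))=(F_+,wF_-,F_-),\qquad w\in U_{>0}.$$

The element $\rho(\gamma)$ fixes $F_+$ and $F_-$, so it is represented by a matrix $a=\operatorname{diag}(a_1,\dots,a_d)$. By continuity of $\eta$,
$$a^mwa^{-m}F_-=\eta(\gamma^mz)\longrightarrow F_- .$$
By (a), $(a_i/a_j)^m w_{ij}\to0$ for $i<j$. Since $w_{ij}>0$, we get $|a_i|<|a_j|$. Hence $a^mva^{-m}\to1$ for every $v\in U$. In other words, $a^mF\to\eta(q)$ for every $F$ transverse to $\eta(p)$.

Since $\xi$ is strongly dynamics preserving, we also have $a^mF\to\xi(q)$ for every $F$ transverse to $\xi(p)$. A generic flag is transverse to both $\eta(p)$ and $\xi(p)$, so $\xi(q)=\eta(q)$. By equivariance, $\xi=\eta$ on the infinite orbit $\Gamma'q$. Thus $\xi$ sends some cyclically ordered triple to a positive triple, and Proposition 3 applies. ∎
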